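\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\lipnorm}[1]{\|#1\|_{\textup{Lip}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title[A strong Borel--Cantelli lemma for recurrence]
{A short proof of a strong Borel--Cantelli lemma for recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37B20 (Primary); 37A25, 37D20 (Secondary)}

\keywords{Quantitative recurrence, Borel--Cantelli lemma, decay of
correlations, partition of unity}

\begin{document}

\begin{abstract}
  Persson and Rodriguez Sponheimer counted the times $k \leq n$ at
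  which $T^k x$ lies in the ball of measure $M_k$ centred at $x$.
  Assuming exponential $3$-fold mixing, regularity of the measure and
  a bound on short returns, they showed that this number is almost
  surely
  \[
    \Phi(n) + O\bigl( \Phi(n)^{1/2} (\log \Phi(n))^{3/2+\varepsilon}
    \bigr), \qquad \Phi(n) = M_1 + \dots + M_n.
  \]
  We give a short, self-contained proof based on a single
  decorrelation estimate. The proof also needs less decay of $(M_k)$.
  For hyperbolic automorphisms of $\torus^2$, the radii may decrease
  to zero arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ preserve a Borel probability measure $\mu$ on a compact metric
space $X$. By Poincar\'e's theorem, almost every orbit comes back
arbitrarily close to its starting point, and Boshernitzan
\cite{Boshernitzan} gave a general rate at which it does so. A finer
problem is to count the returns. If $r_k(x)$ is chosen so that the ball
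$B(x,r_k(x))$ has a prescribed measure $M_k$, and
$\Phi(n) = \sum_{k=1}^n M_k$, then for a chaotic system one hopes that
\begin{equation}
  \label{eq:main}
  \sum_{k=1}^{n} \one_{B(x,r_k(x))}(T^k x)
  = \Phi(n) + O\bigl( \Phi(n)^{1/2} (\log \Phi(n))^{3/2+\varepsilon}
  \bigr)
\end{equation}
for every $\varepsilon > 0$ and $\mu$-a.e.\ $x$.

Kirsebom, Kunde and Persson \cite{KKP} estimated the measures and
correlations of the events in \eqref{eq:main} for mixing interval maps.
For regular sequences with $M_k \geq (\log k)^{4+\varepsilon}/k$, the
main term was obtained by Persson \cite{Persson} on the interval and by
Rodriguez Sponheimer \cite{ARS} in higher dimensions. Related counting
results for expanding and self-conformal systems are in
\cite{He, LLSV, HLV}, distributional limits are studied in
\cite{ARS2}, and \cite{Survey} is a survey.

The subject of this paper is the main theorem of Persson and Rodriguez
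Sponheimer \cite[Theorem~3]{PRS}. It gives \eqref{eq:main}, with no
lower bound on $M_k$, for systems that mix exponentially on Lipschitz
observables and have few short returns. Their proof, the only one known
to us, begins with the measure and correlation estimates of \cite{ARS}.
It adds a second correlation estimate for widely separated times, which
uses a measure-adapted partition of Conze and Le Borgne at two scales.
The variance is then summed over three ranges of indices.

Three observations shorten the argument.
\begin{enumerate}
  \item The two mixing hypotheses of \cite{PRS} combine into one
    inequality that holds for all pairs of times. As a result a single
    estimate, Lemma~\ref{lem:key}, gives both the measures and the
    correlations of the events.
  \item The moving centre of the ball can be frozen with a Lipschitz
    partition of unity. Its members add up to exactly $1$, so there are
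    no cell boundaries or cells of small measure to control.
  \item A weighted geometric mean of the mixing bound and the short
    return bound is summable. The variance therefore need not be split
    into ranges.
\end{enumerate}

The last step also improves the result: the exponent $(2+N)/\delta$ in
the decay condition of \cite{PRS} can be lowered to any number greater
than $N/\delta$, and no rate is needed when $N = 0$ (see
Theorem~\ref{thm:dynamical}). Here is a consequence that can be stated
without further notation.

\begin{proposition}
  \label{prop:torus}
  Let $T$ be a hyperbolic automorphism of $\torus^2$ and let $\mu$ be
  Lebesgue measure. If $(M_k)$ is non-increasing and tends to $0$, then
  \eqref{eq:main} holds for every $\varepsilon > 0$ and
  $\mu$-a.e.\ $x$.
\end{proposition}

\begin{remark}
  This is \cite[Proposition~2]{PRS} without the condition
  $M_k \leq C(\log k)^{-2}$, which was expected to be unnecessary in
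  \cite[Remark~1(5)]{PRS}.
\end{remark}

Several ingredients are borrowed. The plan of bounding a variance and
applying the G\'al--Koksma lemma is that of \cite{PRS}, as is the form
of the estimate \eqref{eq:mixing}. Freezing the centre and smoothing
the ball are techniques of \cite{KKP, ARS, PRS}. Our partition of unity
is a standard one, and may be seen as a Lipschitz version of the
partition in \cite{ARS}. Mixing for observables of several variables is
also applied to recurrence by Dolgopyat, Fayad and Liu \cite{DFL}. The
proofs of Theorems~\ref{thm:general} and~\ref{thm:dynamical} do not,
however, quote any result from these papers.

\subsection{Paper structure}

Section~\ref{sec:results} contains the assumptions, a theorem about
arbitrary sets, the dynamical theorem and two lemmas. The theorems are
deduced from the lemmas in Section~\ref{sec:mainproofs}, and the lemmas
are proved in Section~\ref{sec:lemmaproofs}.
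Proposition~\ref{prop:torus} is proved in
Section~\ref{sec:application}.

\section{Results}
\label{sec:results}

\subsection{Setting and notation}
\label{sec:setting}

Throughout, $(X,d)$ is a compact metric space that can be covered by at
most $Ct^{-D}$ balls of radius $t$, for some constants $C, D$ and all
$t \in (0,1]$. This includes the compact Riemannian manifolds
considered in \cite{PRS}, with $D = \dim X$. The map
$T \colon X \to X$ is measurable and preserves a Borel probability
measure $\mu$. Balls are open, so $B(x,a)$ is empty when $a \leq 0$. We
write $\mu(\varphi) = \int \varphi \diff\mu$, and $\lipnorm{\varphi}$
is the sum of the supremum norm and the Lipschitz constant of
$\varphi$. The value of $C$ may change from line to line. In almost
sure statements such as \eqref{eq:main}, the implied constant may
depend on $x$ and $\varepsilon$, and the error is read as $O(1)$ if the
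main term is bounded.

Given a sequence $(M_k)$ in $[0,1]$, put
\begin{align*}
  r_k(x) &= \inf\{ r \geq 0 : \mu(B(x,r)) \geq M_k \}, \\
  E_k &= \{ x \in X : T^k x \in B(x,r_k(x)) \}.
\end{align*}
The following four assumptions are those of \cite{PRS}.

\begin{assumption}[$3$-fold decorrelation]
  \label{as:doc}
  For some $C, \tau > 0$ and $\sigma \in (0,1]$, the following holds.
  If $\varphi_1, \varphi_2, \varphi_3 \geq 0$ are Lipschitz and
  $k, l \geq 1$, then
  $I = \mu(\varphi_1 \cdot \varphi_2 \circ T^k \cdot \varphi_3 \circ
  T^{k+l})$ and $\Lambda = \prod_{j=1}^3 \lipnorm{\varphi_j}$ satisfy
  \begin{align}
    \label{eq:total}
    | I - \mu(\varphi_1) \mu(\varphi_2) \mu(\varphi_3) |
      &\leq C \Lambda e^{-\tau \min\{k,l\}}, \\
    \label{eq:partial}
    | I - \mu(\varphi_1 \cdot \varphi_2 \circ T^k) \mu(\varphi_3) |
      &\leq C \Lambda e^{-\tau l} \qquad \text{if } k \leq \sigma l.
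  \end{align}
\end{assumption}

\begin{assumption}[Short return times]
  \label{as:srt}
  For some $C, \delta > 0$, some $N \geq 0$ and some summable
  $\psi \geq 0$, all large $k$ and all $l \geq 1$ satisfy
  \[
    \mu(E_k \cap E_{k+l})
    \leq C \mu(E_k)^{1+\delta} (\log k)^N + \mu(E_k) \psi(l).
  \]
\end{assumption}

\begin{assumption}[Frostman property]
  \label{as:frostman}
  For some $C, s > 0$, every ball of small enough radius $r > 0$ has
  measure at most $Cr^s$.
\end{assumption}

\begin{assumption}[Thin annuli]
  \label{as:annuli}
  For some $C, \alpha_0 > 0$ and $r_0 \in (0,1]$, we have
  $\mu(B(x,r+t) \setminus B(x,r)) \leq C t^{\alpha_0}$ whenever
  $x \in X$ and $0 < t \leq r \leq r_0$.
\end{assumption}

With $\alpha = \min\{1, s, \alpha_0\}$, the last two assumptions give
\begin{equation}
  \label{eq:annuli}
  \mu(B(x,a+t)) - \mu(B(x,a)) \leq C t^{\alpha}
  \qquad (x \in X,\ -\infty < a \leq r_0,\ t > 0).
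\end{equation}
Indeed, only small $t$ matter. If $t \leq a$, use
Assumption~\ref{as:annuli}, and otherwise apply
Assumption~\ref{as:frostman} to $B(x,2t)$.

We also need some elementary facts about the radii (compare
\cite[Section~3]{ARS}). Each $r_k$ is $1$-Lipschitz, because
$B(x,r) \subset B(x', r + d(x,x'))$. Cover $\supp\mu$ by finitely many
balls of radius $r_0/4$ and positive measure. For every
$x \in \supp\mu$, the ball $B(x,r_0/2)$ contains one of them. Hence, if
$M_k \to 0$, then for all large $k$,
\begin{equation}
  \label{eq:radii}
  r_k(x) \leq r_0/2 \quad \text{and} \quad \mu(B(x,r_k(x))) = M_k
  \qquad (x \in \supp\mu).
\end{equation}
The equality holds since $a \mapsto \mu(B(x,a))$ is continuous for
$a \leq r_0$, by \eqref{eq:annuli}.

\subsection{Main results}

The first theorem involves no dynamics.

\begin{theorem}[General theorem]
  \label{thm:general}
  Let $E_k$ be any measurable sets, and put $p_k = \mu(E_k)$ and
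  $P(n) = \sum_{k=1}^n p_k$. Suppose that, for some
  $C, \kappa, \beta > 0$ and some summable $\psi \geq 0$,
  \begin{align}
    \label{eq:mixing}
    \mu(E_k \cap E_{k+l})
      &\leq p_k p_{k+l} + C p_{k+l} e^{-\kappa k} + C e^{-\kappa l}, \\
    \label{eq:short}
    \mu(E_k \cap E_{k+l})
      &\leq C p_k^{1+\beta} + p_k \psi(l)
  \end{align}
  for all large $k$ and all $l \geq 1$. Then for every
  $\varepsilon > 0$, almost everywhere,
  \begin{equation}
    \label{eq:count}
    \sum_{k=1}^n \one_{E_k}
    = P(n) + O\bigl( P(n)^{1/2} (\log P(n))^{3/2+\varepsilon} \bigr).
  \end{equation}
\end{theorem}

The second is the main result. The choice $\gamma = (2+N)/\delta$ gives
\cite[Theorem~3]{PRS}.

\begin{theorem}
  \label{thm:dynamical}
  Let Assumptions~\ref{as:doc}--\ref{as:annuli} hold and let
  $M_k \to 0$. If $N > 0$, suppose also that
  $M_k = O((\log k)^{-\gamma})$ for some $\gamma > N/\delta$. Then
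  \eqref{eq:main} holds for every $\varepsilon > 0$ and
  $\mu$-a.e.\ $x \in X$.
\end{theorem}

\subsection{Lemmas}

The first lemma is classical \cite{GalKoksma}; see also
\cite[Chapter~1]{Harman}. Its usual dyadic proof is included in
Section~\ref{sec:gkproof}.

\begin{lemma}[G\'al--Koksma]
  \label{lem:gk}
  In the notation of Theorem~\ref{thm:general}, the conclusion
  \eqref{eq:count} holds provided that, for all $0 \leq m < n$,
  \begin{equation}
    \label{eq:variance}
    \int \Bigl( \sum_{m < k \leq n} (\one_{E_k} - p_k) \Bigr)^2
    \diff\mu \leq C \bigl( 1 + P(n) - P(m) \bigr).
  \end{equation}
\end{lemma}

The second says that a return at time $k+l$ is nearly independent of
any Lipschitz function of the positions at times $0$ and $k$.

\begin{lemma}
  \label{lem:key}
  Under Assumptions~\ref{as:doc}, \ref{as:frostman} and
  \ref{as:annuli}, there are $C, \eta > 0$ such that
  \[
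    \biggl| \int F(x,T^k x) \Bigl( \one_{B(x,r(x))}(T^{k+l}x)
    - \mu\bigl(B(x,r(x))\bigr) \Bigr) \diff\mu(x) \biggr|
    \leq C L e^{-\eta l}
  \]
  for all $k, l, L \geq 1$, every $1$-Lipschitz
  $r \colon X \to [0,r_0]$, and every $F \colon X \times X \to [0,1]$
  that is $L$-Lipschitz in each variable.
\end{lemma}

All smoothing is done with one cut-off. For $t > 0$ and
$a \in \mathbb{R}$, let
\[
  \chi^t_{x,a}(y)
  = \min\Bigl\{ 1, \max\Bigl\{ 0, 1 - \frac{d(x,y) - a}{t} \Bigr\}
  \Bigr\}.
\]
It is $t^{-1}$-Lipschitz in each of $x$, $a$ and $y$, and
$\one_{B(x,a)} \leq \chi^t_{x,a} \leq \one_{B(x,a+t)}$.

\section{Proof of Main Theorems}
\label{sec:mainproofs}

\subsection{Proof of the general theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Replacing finitely many $E_k$ by the empty set, we may assume that
  \eqref{eq:mixing} and \eqref{eq:short} hold for all $k \geq 1$.
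  Together they show that
  $c_{k,l} = \mu(E_k \cap E_{k+l}) - p_k p_{k+l}$ satisfies
  \[
    c_{k,l} \leq C p_{k+l} e^{-\kappa k} + p_k \psi(l)
    + C \min\{ p_k^{1+\beta}, e^{-\kappa l} \}.
  \]
  A minimum is at most any weighted geometric mean, so
  \[
    \min\{ p_k^{1+\beta}, e^{-\kappa l} \}
    \leq (p_k^{1+\beta})^{\frac{1}{1+\beta}}
    (e^{-\kappa l})^{\frac{\beta}{1+\beta}}
    = p_k e^{-\kappa\beta l/(1+\beta)}.
  \]
  Thus $c_{k,l} \leq p_{k+l} w(k) + p_k w(l)$ for some summable
  $w \geq 0$. The integral in \eqref{eq:variance} is therefore at most
  \[
    \sum_{m < k \leq n} p_k + 2 \sum_{m < k < k+l \leq n} c_{k,l}
    \leq \Bigl( 1 + 4 \sum_{j=1}^\infty w(j) \Bigr)
    \bigl( P(n) - P(m) \bigr),
  \]
  and Lemma~\ref{lem:gk} applies.
\end{proof}

\begin{remark}
  It is enough to have \eqref{eq:short} for $l \leq (\log k)^2$, since
  the sum of $e^{-\kappa l}$ over all other pairs $(k,l)$ is finite and
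  is absorbed by the $1$ in \eqref{eq:variance}. In this form
  Theorem~\ref{thm:general} contains \cite[Theorem~2]{PRS}, with
  $\kappa = \sigma\tau$ and $\beta = 2\delta/(2+N)$.
\end{remark}

\subsection{Proof of the dynamical theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dynamical}]
  We consider only $k \geq 2$ so large that \eqref{eq:radii} holds.
  Replacing $r_k$ by $\min\{r_k, r_0/2\}$ changes nothing on
  $\supp\mu$, so we may assume that $r_k \leq r_0/2$ everywhere. Let
  $p_k = \mu(E_k)$ and, for $0 \leq t \leq r_0/2$, let
  \[
    E_k^t = \{ x \in X : T^k x \in B(x, r_k(x) + t) \}.
  \]
  Apply Lemma~\ref{lem:key} with $F = 1$, $r = r_k + t$ and $(1,k-1)$
  in place of $(k,l)$. By \eqref{eq:annuli} and \eqref{eq:radii}, this
  gives
  \begin{equation}
    \label{eq:measure}
    | \mu(E_k^t) - M_k | \leq C (t^\alpha + e^{-\eta k}),
    \quad \text{and in particular} \quad
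    | p_k - M_k | \leq C e^{-\eta k}.
  \end{equation}

  Now let $t > 0$ and $F(x,y) = \chi^t_{x,r_k(x)}(y)$. This function is
  $(2/t)$-Lipschitz in each variable, and
  $\one_{E_k}(x) \leq F(x,T^k x) \leq \one_{E_k^t}(x)$. Using
  Lemma~\ref{lem:key} with $r = r_{k+l}$, and then \eqref{eq:measure},
  we get
  \begin{align*}
    \mu(E_k \cap E_{k+l})
    &\leq \int F(x,T^k x) \one_{E_{k+l}}(x) \diff\mu(x) \\
    &\leq M_{k+l} \, \mu(E_k^t) + C t^{-1} e^{-\eta l} \\
    &\leq p_{k+l} (p_k + C e^{-\eta k}) + C t^\alpha
      + C t^{-1} e^{-\eta l}.
  \end{align*}
  The choice $t = \frac12 r_0 e^{-\eta l/2}$ proves \eqref{eq:mixing}
  with $\kappa = \alpha\eta/2$.

  If $N = 0$, then \eqref{eq:short} is Assumption~\ref{as:srt}. If
  $N > 0$, then \eqref{eq:measure} gives
  $p_k \leq C(\log k)^{-\gamma}$, so that
  $p_k^{N/\gamma} (\log k)^N \leq C$. In this case
  Assumption~\ref{as:srt} yields \eqref{eq:short} with
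  $\beta = \delta - N/\gamma > 0$.

  Theorem~\ref{thm:general} now gives \eqref{eq:count}. Since
  $P(n) = \Phi(n) + O(1)$ by \eqref{eq:measure}, this is
  \eqref{eq:main}.
\end{proof}

\section{Proof of the Lemmas}
\label{sec:lemmaproofs}

\subsection{The decorrelation estimate}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  In the notation of Assumption~\ref{as:doc}, we have for \emph{all}
  $k, l \geq 1$ that
  \begin{equation}
    \label{eq:uniform}
    \biggl| \int \varphi_1 \cdot \varphi_2 \circ T^k \cdot
    \bigl( \varphi_3 \circ T^{k+l} - \mu(\varphi_3) \bigr) \diff\mu
    \biggr| \leq C \Lambda e^{-\sigma\tau l}.
  \end{equation}
  For $k \leq \sigma l$ this follows from \eqref{eq:partial}. For
  $k > \sigma l$ we have $\min\{k,l\} \geq \sigma l$, and it follows by
  applying \eqref{eq:total} to $(\varphi_1,\varphi_2,\varphi_3)$ and to
  $(\varphi_1,\varphi_2,1)$.

  Let $t \in (0,1]$ and cover $X$ by balls
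  $B(x_1,t), \dots, B(x_J,t)$ with $J \leq Ct^{-D}$. Put
  \[
    u_0 = 0, \qquad u_i = \max_{j \leq i} \chi^t_{x_j,t}, \qquad
    \rho_i = u_i - u_{i-1} \qquad (1 \leq i \leq J).
  \]
  Then $0 \leq \rho_i \leq \one_{B(x_i,2t)}$,
  $\lipnorm{\rho_i} \leq 3/t$ and $\sum_i \rho_i = u_J = 1$. Put also
  \[
    g_i^- = \chi^t_{x_i,\, r(x_i) - 5t}, \qquad
    g_i^+ = \chi^t_{x_i,\, r(x_i) + 4t}.
  \]
  We have $\lipnorm{g_i^\pm} \leq 2/t$, and
  $\mu(g_i^+) - \mu(g_i^-) \leq Ct^\alpha$ by \eqref{eq:annuli}.

  Suppose that $\rho_i(x) > 0$. Then $d(x,x_i) < 2t$ and
  $|r(x) - r(x_i)| < 2t$, so
  \[
    g_i^- \leq \one_{B(x_i, r(x_i) - 4t)} \leq \one_{B(x,r(x))}
    \leq \one_{B(x_i, r(x_i) + 4t)} \leq g_i^+.
  \]
  Hence $h(x,z) = \one_{B(x,r(x))}(z) - \mu(B(x,r(x)))$ satisfies, for
  either choice of sign and all $z \in X$,
  \[
    \pm h(x,z) \leq \pm \bigl( g_i^\pm(z) - \mu(g_i^\pm) \bigr)
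    + Ct^\alpha.
  \]
  Since $|h| \leq 1$, $0 \leq F \leq 1$ and
  $|F(x,y) - F(x_i,y)| \leq 2Lt$, it follows that for all $y, z \in X$,
  \[
    \pm F(x,y) h(x,z)
    \leq \pm F(x_i,y) \bigl( g_i^\pm(z) - \mu(g_i^\pm) \bigr)
    + CLt^\alpha.
  \]

  Set $y = T^k x$ and $z = T^{k+l} x$, multiply by $\rho_i(x)$, sum
  over $i$ and integrate. The error terms add up to $CLt^\alpha$. Each
  of the $J$ main terms is an integral of the form \eqref{eq:uniform},
  with
  $(\varphi_1,\varphi_2,\varphi_3) = (\rho_i, F(x_i,\cdot), g_i^\pm)$
  and $\Lambda \leq 12Lt^{-2}$. Therefore
  \[
    \biggl| \int F(x,T^k x) h(x,T^{k+l}x) \diff\mu(x) \biggr|
    \leq CL \bigl( t^{-D-2} e^{-\sigma\tau l} + t^\alpha \bigr).
  \]
  Taking $t = e^{-\sigma\tau l/(D+3)}$ proves the lemma with
  $\eta = \alpha\sigma\tau/(D+3)$.
\end{proof}

\subsection{The G\'al--Koksma lemma}
\label{sec:gkproof}

\begin{proof}[Proof of Lemma~\ref{lem:gk}]
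  If $P$ is bounded, then $\sum_k \one_{E_k}$ is integrable and hence
  finite almost everywhere. Otherwise let $n_j$ be the least $n \geq 0$
  with $P(n) \geq j$, so that $j \leq P(n_j) < j+1$. Write
  $\Delta_n = \sum_{k=1}^n (\one_{E_k} - p_k)$ and
  $Z_j = \Delta_{n_j}$. By \eqref{eq:variance}, we have
  $\int (Z_j - Z_i)^2 \diff\mu \leq C(j-i)$ for $i < j$. Consequently,
  for $q \geq 1$, the function
  \[
    V_q = \sum_{b=0}^{q-1} \sum_{i=0}^{2^{q-b}-1}
    \bigl( Z_{(i+1)2^b} - Z_{i2^b} \bigr)^2
  \]
  has integral at most $Cq2^q$. Thus
  $\sum_q 2^{-q} q^{-2-2\varepsilon} V_q$ is integrable, and
  $V_q = O(2^q q^{2+2\varepsilon})$ almost everywhere.

  If $2^{q-1} \leq j < 2^q$, then the binary expansion of $j$ expresses
  $Z_j$ as a sum of at most $q$ distinct increments occurring in $V_q$.
  By the Cauchy--Schwarz inequality,
  $Z_j^2 \leq qV_q = O(j (\log j)^{3+2\varepsilon})$ almost everywhere.
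  Finally, if $n_j \leq n < n_{j+1}$, then $j \leq P(n) < j+1$, and
  $Z_j - 2 \leq \Delta_n \leq Z_{j+1} + 2$ because
  $\sum_{k=1}^n \one_{E_k}$ is non-decreasing in $n$. This proves
  \eqref{eq:count}.
\end{proof}

\section{Application}
\label{sec:application}

For toral automorphisms we quote the verification of the assumptions
from \cite{PRS}. This is the only place where results of that paper are
used.

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
  Lebesgue measure satisfies Assumptions~\ref{as:frostman} and
  \ref{as:annuli}, and Assumption~\ref{as:doc} is verified for $T$ in
  \cite[Section~5.2]{PRS}. By \cite[Lemma~8]{PRS}, whose proof uses no
  rate of decay of $(M_k)$, there is $\lambda > 1$ such that, for all
  large $k$ and all $l \geq 1$, we have $\mu(E_k) = M_k$ and
  \[
    \mu(E_k \cap E_{k+l})
    \leq C M_k M_{k+l} + C \lambda^{-l} \sqrt{M_k M_{k+l}}.
  \]
  As $M_{k+l} \leq M_k$, Assumption~\ref{as:srt} holds with
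  $\delta = 1$, $N = 0$ and $\psi(l) = C\lambda^{-l}$. When $N = 0$,
  Theorem~\ref{thm:dynamical} requires only that $M_k \to 0$, so it
  gives \eqref{eq:main}.
\end{proof}

\end{document}
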